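# Multi-unit Bulow–Klemperer theorems: VCG to within two buyers, and the optimal prior-independent rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has $m$ identical units and $n\ge m$ i.i.d. unit-demand buyers. We ask how many extra buyers a prior-independent auction needs to match the optimal revenue. For the VCG auction and $\lambda$-regular values with $\lambda<1$, we determine this number to within an additive 2, for every finite market and every target fraction of the optimum. We then determine, up to universal constant factors, the number needed by the best truthful prior-independent auction. When $m=n$ it is $\Theta(n^{1/3})$ for MHR values and $\Theta(n^{2/3})$ for regular values. The previous upper bounds were linear in $n$.

## 1. Introduction

For $\lambda\in[0,1]$, a distribution $F$ on $[0,\infty)$ is *$\lambda$-regular* if $\lambda x-(1-F(x))/f(x)$ is nondecreasing. As in [BFL], an atom at the top of the support is allowed. The case $\lambda=0$ is the monotone hazard rate (MHR) condition, and $\lambda=1$ is regularity. The classes increase with $\lambda$. Formulas at $\lambda=0$ are read as limits.

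Fix the supply $m$. With $N$ buyers, let $O_N$ be the optimal expected revenue. Let $V_N$ be the expected revenue of VCG, which sells to the $m$ highest bidders at the $(m+1)$-st highest bid. We study two versions of competition complexity [EFFTW].

- $\mathrm{CC}(m,n,\lambda,\Gamma)$ is the least integer $k\ge0$ such that $V_{n+k}\ge\Gamma O_n$ for all $\lambda$-regular $F$.
- $\mathrm{CC}^*(m,n,\lambda)$ is the least $k\ge 0$ such that a single $m$-unit mechanism for $n+k$ buyers earns at least $O_n$ for all $\lambda$-regular $F$. The mechanism may be randomized. It must be Bayesian incentive compatible and interim individually rational for each such $F$.

Put $\delta=1-\lambda$. For $\lambda<1$, put $p=\delta^{1/\lambda}$ and $r=p/\delta$, so that $p=r=1/e$ for MHR. Define
$$
K_\Gamma=\begin{cases}\Big(m\big(1+\lambda\Gamma r\,n/m\big)^{1/\lambda}-n\Big)_+ & \text{if } m>pn,\\[2pt] 0&\text{if } m\le pn.\end{cases}
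$$
Let $K=K_1$ when $\lambda<1$, and $K=m$ when $\lambda=1$. Let $c=e^{1/e}-1\approx0.4447$.

### Previous results

Bulow and Klemperer [BK] proved $V_{n+m}\ge O_n$ for regular distributions, and this is tight for VCG. The best results we know under stronger assumptions are due to Babaioff, Feng and Luo [BFL]:

- For balanced MHR markets, $cn\le \mathrm{CC}(n,n,0,1)\le\lceil cn+1.05\ln n\rceil$. The proof uses numerical computation for $n\le593$.
- For fixed $\Gamma<1$, fixed $\alpha\in(0,1]$ and $m=\lceil\alpha n\rceil$, one has $\mathrm{CC}=K_\Gamma+o(n)$.

They leave open the case $\Gamma=1$ in general markets. They also ask whether other prior-independent mechanisms need fewer buyers. The supply-limiting mechanism they analyze helps only when $\Gamma<1$.

### New results

**Theorem 1.** For all $1\le m\le n$, $\lambda\in[0,1)$ and $\Gamma\in(0,1]$,
$$
\lceil K_\Gamma\rceil\le \mathrm{CC}(m,n,\lambda,\Gamma)\le\lceil K_\Gamma\rceil+2 .
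$$
The constant 2 is best possible: $\mathrm{CC}(m,n,\lambda,1)=2$ whenever $2\le m\le pn$.

This replaces both error terms of [BFL] by 2 and settles the case $\Gamma=1$. For example, with MHR values and $m\le n/e$, two extra buyers suffice however large $m$ is.

For balanced MHR markets we can say more.

**Theorem 2.** For every $n$, $\mathrm{CC}(n,n,0,1)>c(n+\frac12)$. For all sufficiently large $n$,
$$
\mathrm{CC}(n,n,0,1)\le\Big\lceil c\big(n+\tfrac12\big)+\tfrac1{10n}\Big\rceil .
$$
In particular, $\mathrm{CC}(n,n,0,1)=\lfloor c(n+\frac12)\rfloor+1$ for a set of $n$ of density one.

The last theorem answers the question about general mechanisms. Let
$$T=\min\{n^{1/3}/\delta,\ n^{2/3}\},$$
with $T=n^{2/3}$ when $\delta=0$.

**Theorem 3.** For all $1\le m\le n$ and $\lambda\in[0,1]$,
$$
1+\mathrm{CC}^*(m,n,\lambda)=\Theta\big(1+\min\{K,T\}\big).
$$
The implied constants do not depend on $m$, $n$ or $\lambda$. The upper bound is attained by a dominant-strategy truthful, ex post individually rational mechanism.

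| Market | Best previous upper bound | Order of $1+\mathrm{CC}^*$ |
|---|---|---|
| MHR, $m=n$ | $\lceil cn+1.05\ln n\rceil$ | $n^{1/3}$ |
| regular, $m=n$ | $n$ | $n^{2/3}$ |
| regular, any $m\le n$ | $m$ | $\min\{m,n^{2/3}\}$ |

### Methods and credit

Theorem 1 uses the reduction to truncated generalized Pareto distributions from [BFL], which we reprove briefly. The new step is an explicit test function for the integration-by-parts (Stein) identity of the Beta distribution.

The mechanism in Theorem 3 offers each buyer an empirically optimal price computed from the other bids, as in [GHW, Seg]. It excludes the highest few prices, as in [DRY]. The exponents $1/3$ and $2/3$ correspond to the single-buyer sample complexities $\varepsilon^{-3/2}$ and $\varepsilon^{-3}$ [DRY, HMR]. Jin, Tang, Wang and Zhang [JTWZ] recently removed the logarithmic factors from those bounds using a reverse martingale. We use that martingale, together with the curvature and two-point testing ideas of [HMR].

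These learning results do not imply Theorem 3. They lose an $\varepsilon$ fraction of the *total* revenue. With fixed supply, extra buyers may raise the optimal revenue by an arbitrarily small fraction, so they cannot repay such a loss. We instead bound the loss by a multiple of the *marginal value of one buyer*.

## 2. Preliminaries

Write a buyer's value as $v(U)$, where $U$ is uniform on $(0,1)$ and $v$ is nonincreasing. Let $R_v(u)=uv(u)$, extended continuously to $[0,1]$, and let $\bar R_v(y)=\max_{u\le y}R_v(u)$.

For $u>0$ put
$$
z(u)=\frac{u^{-\lambda}-1}{\lambda},\qquad R(u)=uz(u).
$$
Then
$$
-R''(u)=\delta u^{-1-\lambda},\qquad R(u)-uR'(u)=u^\delta,\qquad R(1)=0,\qquad R'(1)=-1. \tag{1}
$$
For $\lambda<1$, the function $R$ is maximized at $p$, with $z(p)=1/\delta$ and $R(p)=r=p^\delta$. Moreover,
$$
p\le\min\{\delta,1/e\},\qquad 1\le 1/r\le e^{\sqrt\delta}\le e. \tag{2}
$$
The bound on $1/r$ follows from $\ln(1/\delta)/(1-\delta)\le\delta^{-1/2}$, the inequality between the logarithmic and geometric means.

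If $v=g\circ z$, then $\lambda x-(1-F)/f$ equals $\lambda g-(1+\lambda z)g'$, whose derivative in $z$ is $-(1+\lambda z)g''$. Thus $\lambda$-regularity says that $v=g\circ z$ with $g$ continuous, nonnegative, nondecreasing and concave. Every such $v$ can be written as
$$
v=g(0)+\int_{(0,\infty]}\min\{z,t\}\,\nu(dt) \tag{3}
$$
with $\nu$ a nonnegative measure. Hence $R_v$ is concave. For $\lambda<1$ it is also nondecreasing on $[0,p]$.

Let $Y_N\sim\mathrm{Beta}(m,N-m)$ be the $m$-th smallest of $N-1$ independent uniforms, with $Y_m=1$. It has mean $m/N$ and variance at most $m/N^2$. For $N>m$ its density is log-concave. The standard revenue formulas ([Mye]; see [BFL, Lemma 4.4]) are
$$
V_N=N\,\mathbb E R_v(Y_N)\quad(N>m),\qquad O_N=N\,\mathbb E\bar R_v(Y_N)\quad (N\ge m). \tag{4}
$$
We have $V_m=0$, so the first formula also holds for $N=m$ when $v(1)=0$.

For a continuous concave $Q$ on $[0,1]$, let $I_Q(y)=Q(y)-yQ'(y)$ be the intercept of the tangent at $y$. This function is nondecreasing and at least $Q(0)$.

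**Lemma 4.** Let $\Phi_N=N\,\mathbb EQ(Y_N)$, and let $U_{j:N}$ be the $j$-th smallest of $N$ uniforms. For $N\ge m$,
$$
\Phi_N=NQ(0)+\mathbb E\sum_{j\le m}Q'(U_{j:N}),\qquad \Phi_{N+1}-\Phi_N=\mathbb E I_Q(Y_{N+1}).
$$

*Proof.* A given uniform is among the $m$ smallest exactly when it lies below the $m$-th smallest of the others. So the expected sum is $N\,\mathbb E\int_0^{Y_N}Q'$, which gives the first identity.

An additional uniform $U$ replaces $Y=U_{m:N}$ in the sum when $U<Y$. The increment is therefore
$$Q(0)+\mathbb E\int_0^Y\big(Q'(u)-Q'(Y)\big)\,du=\mathbb EI_Q(Y),$$
and $Y$ has the law of $Y_{N+1}$. ∎

**Lemma 5** (cf. [BFL, Proposition 4.1]). Let $N>m$. If $V_N\ge\Gamma O_n$ for every $v=\min\{z,t\}$ with $t\in(0,\infty]$, then it holds for every $\lambda$-regular $v$.

*Proof.* For constant $v$ we have $V_N=O_n$. By (4), $V_N$ is linear in $v$ and $O_n$ is sublinear in $v$. Apply (3). ∎

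## 3. Proof of Theorem 1

### 3.1 A test function

For $\beta\in(0,1)$ define
$$
\theta=\frac{R(\max\{\beta,p\})}{r}\in(0,1],\qquad a_\beta(y)=\frac{y^{-\lambda}}{1-\beta}\Big(1+\frac{1-y}{1-\beta/2}\Big).
$$

**Lemma 6.** For every $q\in[p,1)$ there is a Lipschitz function $f$ on $[q,1]$ such that $f(q)=0$, $f'\le a_\beta$ almost everywhere, and
$$
(y-\beta)f(y)\ge\theta R(q)-R(y)\qquad(q\le y\le1). \tag{5}
$$

*Proof.* On $[p,1]$ let
$$
h(y)=\frac{-R'(y)}{y-p}=\int_0^1-R''\big(p+s(y-p)\big)\,ds .
$$
By (1), $h$ is positive and decreasing.

We first show that $h\le a_p$. The function $-y^\lambda R'(y)$ vanishes at $p$ and has derivative $y^{-\delta}$. Hence
$$y^\lambda h(y)=\int_0^1\big(p+s(y-p)\big)^{-\delta}ds,$$
which is convex in $y$. Since $y^\lambda a_p(y)$ is affine, it suffices to compare the two at the endpoints. At $y=1$ both equal $1/(1-p)$. At $y=p$ the required inequality is
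$$
(1-p)p^{-\delta}=\frac1r-\delta\le e^{\sqrt\delta}-\delta\le e-1<\frac74\le1+\frac{1-p}{1-p/2}.
$$
Here we used (2), the fact that $e^s-s^2$ is increasing, and $p<2/5$.

**Case $\beta\le p$.** Here $\theta=1$. Take
$$f(y)=\int_q^y\frac{-R'(u)}{u-\beta}\,du.$$
Then (5) holds because $-R'(u)\ge 0$ and $y-\beta\ge u-\beta$ on the range of integration.

For $y>p$, the logarithmic derivative of $(y-\beta)a_\beta(y)$ with respect to $\beta$ is
$$
-\frac{1-y}{(y-\beta)(1-\beta)}+\frac{1-y}{2(1-\beta/2)(2-y-\beta/2)}\le0 .
$$
So $-R'(y)\le(y-p)a_p(y)\le(y-\beta)a_\beta(y)$. This says $f'\le a_\beta$.

**Case $\beta>p$.** Let $\kappa=(1-p)/(1-\beta)$. Then $h\le\kappa h\le\kappa a_p\le a_\beta$. Take $f=\min\{f_1,f_2\}$, where
$$
f_1(y)=\kappa\int_q^yh(u)\,du,\qquad f_2(y)=\frac{R(\beta)-R(y)}{y-\beta}=\int_0^1-R'\big(\beta+s(y-\beta)\big)\,ds .
$$
Since $f_2\ge0$, we have $f(q)=0$. Since $-R''$ is decreasing and $\beta>p$,
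$$
f_2'(y)=\int_0^1-sR''\big(\beta+s(y-\beta)\big)\,ds\le h(y).
$$
Hence $f'\le a_\beta$ almost everywhere.

The function $f_2$ satisfies (5), because $R(\beta)=\theta r\ge\theta R(q)$. For $y\le\beta$, it follows from $f\le f_2$ that $f$ satisfies (5). It remains to check (5) for $f_1$ when $y>\beta$.

Put $\sigma=(1-y)/(1-\beta)\in[0,1)$ and $y_0=1-\sigma(1-p)$, so that $y_0-p=\kappa(y-\beta)$. The map $w\mapsto1-\sigma(1-w)$ sends $[p,\beta]$ onto $[y_0,y]$ and moves every point to the right. Since $h$ is positive and decreasing,
$$
\begin{aligned}
R(q)-R(y)-(y-\beta)f_1(y)&=\int_q^y(u-y_0)h(u)\,du\le\int_{y_0}^y(u-y_0)h(u)\,du\\
&\le\sigma^2\int_p^\beta(w-p)h(w)\,dw=\sigma^2(1-\theta)r .
\end{aligned}
$$
Concavity and $R(1)=0$ give $R(y)\ge\sigma R(\beta)\ge\sigma^2\theta r$. Multiplying the display by $\theta$ therefore yields
$$
\theta R(q)-\theta R(y)-\theta(y-\beta)f_1(y)\le(1-\theta)R(y).
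$$
Thus $\theta R(q)-R(y)\le\theta(y-\beta)f_1(y)\le(y-\beta)f_1(y)$. ∎

### 3.2 The upper bound

Let $M=n+\lceil K_\Gamma\rceil$, $\beta=m/M$ and $Y=Y_M$. With $\theta$ as above,
$$
\Gamma n\le\theta M. \tag{6}
$$
This is trivial if $\beta\le p$. If $\beta>p$, then $m>pn$, and the definition of $K_\Gamma$ gives $MR(\beta)=mz(m/M)\ge\Gamma nr$. In both cases $\beta<1$.

By Lemma 5 we may take $v=\min\{z,t\}$. Put $q=\max\{p,z^{-1}(t)\}$, where $z^{-1}(\infty)=0$. Then $q$ maximizes $R_v$, and $R_v=R$ on $[q,1]$. Also $R_v(0)=0$.

**Step 1: bounding the optimum.** Draw uniforms $U_1,\dots,U_M$. By Lemma 4, $O_n$ is the expected sum of the $m$ largest of the numbers $R_v'(U_i)\mathbf 1\{U_i\le q\}$ with $i\le n$. Let $B$ be the number of $i\le M$ with $U_i\le q$.

- On the event $B>m$, bound the sum by the sum of $R_v'$ over the $m$ smallest of all $M$ uniforms. Buyer $i$ contributes exactly when $U_i<Y\le q$, where $Y$ is the $m$-th smallest of the other $M-1$ uniforms. The total expectation is $M\,\mathbb E[R_v(Y);Y\le q]$.
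- On the event $B\le m$, buyer $i\le n$ contributes exactly when $U_i\le q<Y$. The total expectation is $nR(q)\Pr(Y>q)$.

Using (4), (6) and $\Gamma\le1$, we get
$$
\Gamma O_n-V_M\le M\,\mathbb E\big[\theta R(q)-R(Y);\,Y>q\big]. \tag{7}
$$

**Step 2: the gain from two buyers.** By (1), $I_{R_v}(y)\ge y^\delta\mathbf 1\{y>q\}$. The density of $Y_{N+1}$ is $(1-y)/(1-m/N)$ times that of $Y_N$. Also $m/(M+1)\ge\beta/2$. Applying Lemma 4 twice gives
$$
V_{M+2}-V_M\ge\mathbb E\big[Y(1-Y)a_\beta(Y);\,Y>q\big]. \tag{8}
$$

**Step 3: integration by parts.** Take $f$ from Lemma 6. We have $f(q)=0$ and
$$\frac{d}{dy}\big[y^m(1-y)^{M-m}\big]=-M(y-\beta)\,y^{m-1}(1-y)^{M-m-1}.$$
Integrating by parts on $[q,1]$ gives
$$
\mathbb E\big[Y(1-Y)f'(Y);\,Y>q\big]=M\,\mathbb E\big[(Y-\beta)f(Y);\,Y>q\big].
$$
By Lemma 6, the left side is at most the right side of (8), and the right side is at least the right side of (7). Hence $V_{M+2}\ge\Gamma O_n$.

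### 3.3 The lower bound

Suppose $n\le N<n+K_\Gamma$. Then $m>pn$ and $NR(m/N)<\Gamma nr$.

Take $v=z$, so that $V_N=m\,\mathbb Ez(U_{m+1:N})$. The moment formula for the Beta distribution gives
$$
G_N:=NR(m/N)-V_N=\frac m\lambda\Bigg(\prod_{j=m+1}^N\Big(\frac j{j-1}\Big)^\lambda-\prod_{j=m+1}^N\frac j{j-\lambda}\Bigg).
$$
By Bernoulli's inequality, $(j/(j-1))^\lambda\ge j/(j-\lambda)\ge1$. So $G_N$ is nonnegative and nondecreasing in $N$. Both properties pass to the limit $\lambda=0$.

The function $R-\bar R_z$ is concave. Jensen's inequality gives $V_n-O_n\le n(R(m/n)-r)$, that is, $O_n\ge nr-G_n$. Therefore
$$
V_N=NR(m/N)-G_N<\Gamma nr-\Gamma G_n\le\Gamma O_n .
$$

### 3.4 Two buyers are necessary when $m\ge2$ and $\Gamma=1$

Take $v=\min\{z,t\}$ with $t=z(1-\varepsilon)$, and let $\varepsilon\to0$, so that $t\sim\varepsilon$. The optimal auction sells at price $t$. Hence
$$
mt-O_n=t\,\mathbb E\big(m-\mathrm{Bin}(n,1-\varepsilon)\big)_+\sim\binom n{m-1}\varepsilon^{n-m+2}.
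$$
For VCG with one extra buyer,
$$
mt-V_{n+1}=m\int_{1-\varepsilon}^1\Pr\big(\mathrm{Bin}(n+1,u)\le m\big)\,u^{-1-\lambda}\,du\sim\frac{n+1}{n-m+2}\binom n{m-1}\varepsilon^{n-m+2}.
$$
If $m\ge2$, then $(n+1)/(n-m+2)>1$, so $V_n\le V_{n+1}<O_n$ for small $\varepsilon$. Since $K=0$ for $m\le pn$, this completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Here $m=n$ and $z(u)=\ln(1/u)$. Let $N=n+k$ with $k\ge1$, and let $Z$ be the $(n+1)$-st largest of $N$ standard exponentials. For $v=\min\{z,t\}$,
$$
V_N=n\,\mathbb E\min\{Z,t\},\qquad O_n=n\max_{s\le t}se^{-s}.
$$
We have $\mathbb EZ=\sum_{j=n+1}^N1/j$ and $\operatorname{Var}Z=\sum_{j=n+1}^Nj^{-2}\le1/n$. The error bound for the midpoint rule gives
$$
0<\ln\frac{N+1/2}{n+1/2}-\mathbb EZ\le\sum_{j>n}\frac1{12(j-1/2)^3}\le\frac1{24n^2}. \tag{9}
$$
For $t=\infty$, the inequality $V_N\ge O_n$ requires $\mathbb EZ\ge1/e$. By (9), this forces $k>c(n+\frac12)$.

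Now let $k=\lceil c(n+\frac12)+\frac1{10n}\rceil$ with $n$ large. Since $10e^{1/e}<24$, (9) gives $\mathbb EZ\ge1/e+\Omega(n^{-2})$. By Lemma 5 it suffices to check three ranges of $t$.

**Range $t\ge1/2$.** The probability $\Pr(Z>1/2)=\Pr(\mathrm{Bin}(N,e^{-1/2})>n)$ is exponentially small, because $n/N\to e^{-1/e}>e^{-1/2}$. By Cauchy–Schwarz, so is $\mathbb E(Z-1/2)_+$. Hence $\mathbb E\min\{Z,t\}\ge1/e$.

**Range $1/11\le t\le1/2$.** We have $\mathbb E\min\{Z,t\}\ge\min\{1/e,t\}-n^{-1/2}$. For large $n$ this exceeds $te^{-t}$ throughout the range.

**Range $t\le1/11$.** Put $x=1-e^{-t}\le1/11$. Since $(N/k)^2\to(e^{1/e}/c)^2<11$, Markov's inequality for the second factorial moment gives
$$
\Pr(Z\le t)=\Pr\big(\mathrm{Bin}(N,x)\ge k\big)\le\frac{N(N-1)}{k(k-1)}x^2\le x .
$$
So $\mathbb E\min\{Z,t\}\ge t(1-x)=te^{-t}$.

This proves the upper bound. The two bounds determine the same integer unless the fractional part of $c(n+\frac12)$ exceeds $1-\frac1{10n}$. If $c$ is rational, this happens finitely often. Otherwise it happens on a set of density zero, by equidistribution. ∎

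## 5. Theorem 3: the upper bound

From now on, $C$ denotes a universal constant that may change from line to line.

**The mechanism $\mathcal M_\ell$.** Let $3\le\ell\le m/4$ and $N>m$. Rank the $N$ bids, breaking ties by a uniformly random order. For each buyer $i$:

1. Let $b_1\ge b_2\ge\cdots$ be the other buyers' bids, in rank order.
2. Let $J$ be the largest maximizer of $jb_j$ over $\ell\le j\le m$.
3. If buyer $i$ outranks the bid $b_J$, she receives a unit and pays $b_J$. Otherwise she receives nothing and pays nothing.

A buyer's threshold does not depend on her own bid. So the mechanism is dominant-strategy truthful and ex post individually rational. Since $J\le m$, every winner is among the top $m$ bidders, so at most $m$ units are sold.

### 5.1 A learning lemma

In the next lemma, the bounds do not depend on the additive shift $\phi$. This will let us compare the loss with the marginal value of a buyer.

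Let $W_1<\dots<W_{m-1}$ be the order statistics of $m-1$ uniforms, and put $W_0=0$ and $W_m=1$.

**Lemma 7.** Let $3\le\ell\le m/4$. Let $\psi:(0,1]\to[0,\infty)$ be nonincreasing, and suppose $d(w):=1-w\psi(w)\ge0$. Let $\phi\ge0$ and $q\in[2\ell/m,1]$. If $\phi>0$, assume that $q=1$ and $d(1)=0$. Let $J$ maximize $j(\phi+\psi(W_j))$ over $\ell\le j\le m$, and put
$$L=d(W_J)+\phi(1-W_J).$$

(a) We have $\mathbb EL\le d(q)+C\ell^{-1/2}$.

(b) Suppose that $\delta\in(0,1]$, $d(q)=0$, and $d(w)\ge\frac\delta2\big(\frac{w-q}{\max\{w,q\}}\big)^2$ for all $w$. Then $\mathbb EL\le C\delta^{-1/3}\ell^{-2/3}$.

*Proof.* Define
$$
\xi(w)=\frac{\#\{1\le j\le m:W_j\le w\}}{mw},\qquad \Delta=\big(\xi(W_J)-\xi(q)\big)_+,\qquad A=\max_{0\le j<m}\frac{1-W_j}{1-j/m}\ge1 .
$$

**Three martingale estimates.**

First, let $\xi_0$ be $\xi$ with the point $W_m$ left out of the count. Then $|\xi-\xi_0|\le1/m$. As $w$ decreases, $\xi_0(w)$ is a martingale with mean $1-1/m$ and variance $\frac{m-1}{m^2}(\frac1w-1)$. Since $mq\ge2\ell$, we get $\mathbb E(\xi(q)-1)^2\le1/\ell$. For $t\le1/2$, Doob's inequality gives
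$$
\mathbb E\sup_{w\le1,\ |w/q-1|\le t}\big(\xi(w)-\xi(q)\big)^2\le C\Big(\frac t\ell+\frac1{m^2}\Big). \tag{10}
$$

Second, given $W_{j+1},\dots,W_m$, the point $W_j$ is the largest of $j$ uniforms on $[0,W_{j+1}]$. Hence $Z_j=\frac{j-1}{(m-1)W_j}$, for $j=m,m-1,\dots,\ell$, is a martingale starting at 1. It satisfies
$$\mathbb EZ_\ell^2=\frac{(\ell-1)(m-2)}{(\ell-2)(m-1)}\le1+\frac1{\ell-2}.$$
Also $\xi(W_j)/Z_j\in[1,1+\frac1{\ell-1}]$. Doob's inequality gives $\mathbb E\max_{\ell\le j\le m}(\xi(W_j)-1)^2\le C/\ell$, and therefore
$$
\mathbb E\Delta^2\le C/\ell. \tag{11}
$$

Third, $(1-W_j)/(1-j/m)$ is the average of the last $m-j$ of the exchangeable variables $m(W_i-W_{i-1})$. Such averages form a reverse martingale. By Doob's inequality,
$$
\|A\|_4\le\tfrac43\|mW_1\|_4\le\tfrac43\cdot24^{1/4}<3. \tag{12}
$$

**The basic inequality.** Let $\mathcal G$ be the event $\xi(q)\ge1/2$. Its complement has probability at most $4/\ell$. The complement can occur only if $q<1$, in which case $\phi=0$ and $L\le1$.

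On $\mathcal G$, the index $j_0=mq\,\xi(q)$ lies in $[\ell,m]$ and satisfies $W_{j_0}\le q$. If $\phi>0$, then $j_0=m$. Comparing $J$ with $j_0$ gives
$$
\xi(W_J)\big(1-d(W_J)\big)\ge\xi(q)\big(1-d(q)\big)+\phi(1-J/m).
$$
Since $0\le d\le1$, it follows that
$$
\xi(q)\big(d(W_J)-d(q)\big)+\phi(1-J/m)\le\Delta. \tag{13}
$$
If $\phi=0$, this gives $L\le d(q)+2\Delta$. If $\phi>0$, then $\xi(q)=1$ and $d(q)=0$, so it gives $L\le A\Delta$. By Hölder's inequality and (12),
$$
\mathbb EL\le d(q)+4/\ell+3\,\|\Delta\mathbf 1_{\mathcal G}\|_{4/3}. \tag{14}
$$
Together with (11), this proves (a).

**Localization.** For (b), put $\tau=(\delta^2\ell)^{-1/3}$. If $\tau\ge1$, then (b) follows from (a). Otherwise let $t_i=2^{-i}$, and choose $s\ge0$ with $\tau\le t_s<2\tau$.

Put $D_0=\Delta$. For $1\le i\le s$, let $D_i$ be the supremum of $|\xi(w)-\xi(q)|$ over $w\le1$ with $|w/q-1|\le t_i$. Since $t_i\ge\ell^{-1/3}$, (10) and (11) give $\mathbb ED_i^2\le Ct_i/\ell$ for $0\le i\le s$.

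Let $i$ be the largest index in $\{1,\dots,s\}$ with $|W_J/q-1|\le t_i$, or $i=0$ if there is none. Then $\Delta\le D_i$. If $i<s$, then $|W_J/q-1|>t_i/2$, so $d(W_J)\ge\delta t_i^2/18$. On $\mathcal G$, (13) then gives $\Delta\ge\delta t_i^2/36$. Hence
$$
\Delta^{4/3}\mathbf 1_{\mathcal G}\le D_s^{4/3}+\sum_{i<s}D_i^2\,\big(\delta t_i^2/36\big)^{-2/3}.
$$
The right side has expectation at most
$$C(\tau/\ell)^{2/3}+C\ell^{-1}\delta^{-2/3}\tau^{-1/3}\le C(\tau/\ell)^{2/3}.$$
So $\|\Delta\mathbf 1_{\mathcal G}\|_{4/3}\le C(\tau/\ell)^{1/2}=C\delta^{-1/3}\ell^{-2/3}$, and (14) proves (b). ∎

### 5.2 Extra buyers repay the loss

**Proposition 8.** Let $N=n+k>n$ and $3\le\ell\le m/4$. Define $\varepsilon$ in either of two ways:

(a) $\varepsilon=C\ell^{-1/2}+4\ell/N$;

(b) $\varepsilon=C\delta^{-1/3}\ell^{-2/3}+1/m$, provided $\lambda<1$ and $\ell\le pN/8$.

Here $C$ is the constant of Lemma 7. If $k\ge N\varepsilon$, then $\mathcal M_\ell$ with $N$ buyers earns at least $O_n$ for every $\lambda$-regular distribution.

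*Proof.* Assume $v\not\equiv0$. Let $q^*$ maximize $R_v$, chosen with $q^*\ge p$ if $\lambda<1$. Put $I=I_{\bar R_v}$.

Random tie-breaking is equivalent in law to ranking buyers by their quantiles $U_i$. For a fixed buyer, the $m$ smallest quantiles of the others can be written as $YW_1,\dots,YW_m$, with $Y=Y_N$ independent of $(W_j)$. The expected revenue is therefore $N\,\mathbb ER_v(YW_J)$.

The function $I$ is nondecreasing, and $Y_j$ decreases stochastically in $j$. So Lemma 4 gives $O_N-O_n\ge k\,\mathbb EI(Y)$. By (4), it suffices to prove
$$
\mathbb E\big[\bar R_v(Y)-R_v(YW_J)\big]\le\varepsilon\,\mathbb EI(Y). \tag{15}
$$

We will use two facts:
$$
R_v(q^*)\Pr(Y>q^*)\le\mathbb EI(Y),\qquad \Pr(Y>q^*+x)\le\Pr(Y>q^*)\Pr(Y>x)\quad(x\ge0). \tag{16}
$$
The first holds because $I\ge 0$ and $I=R_v(q^*)$ on $(q^*,1)$. The second holds because a log-concave density has a log-concave survival function.

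**Rescaling.** Condition on $Y=y$, where $y\in(0,1)\setminus\{q^*\}$ and $\bar R_v$ is differentiable at $y$. Let $s=\bar R_v'(y)\ge0$.

If $I(y)=0$, then $v$ is a positive constant on $(0,y]$. In that case $J=m$ and there is no loss. Otherwise put
$$
\phi=\frac{sy}{I(y)},\qquad\psi(w)=\frac{y\,(v(yw)-s)}{I(y)},\qquad q_0=\min\{1,q^*/y\}.
$$
If $y>q^*$, then $s=0$. If $y<q^*$, then $v(yw)\ge v(y)\ge s$. In both cases $\psi\ge0$.

The tangent bound
$$R_v(u)\le I(y)+su\qquad(0\le u\le1) \tag{17}$$
holds with equality at $u_0=yq_0$. So $d\ge0$, and $d(q_0)=0$ whenever $q_0>0$. If $\phi>0$, then $q_0=1$. The mechanism's index $J$ maximizes $j(\phi+\psi(W_j))$, and
$$
\bar R_v(y)-R_v(yW_J)=I(y)\,L .
$$

**Proof of (15) in case (a).** Apply Lemma 7(a) with $q=\max\{q_0,2\ell/m\}$. If $q=q_0$, then $d(q)=0$. Otherwise $s=0$, $I(y)=R_v(q^*)$, and $u=2\ell y/m$ lies in $(q^*,1/2]$. Concavity and $R_v(1)\ge0$ then give
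$$
d(q)=1-\frac{R_v(u)}{R_v(q^*)}\le\frac{u-q^*}{1-q^*}\le\frac{4\ell}m(y-q^*).
$$
By (16), $\mathbb E(Y-q^*)_+\le\frac mN\Pr(Y>q^*)$. So the term $d(q)$ contributes at most $\frac{4\ell}N\mathbb EI(Y)$ to the left side of (15), as required.

**Proof of (15) in case (b).** We first check the curvature hypothesis. As a function of $z=z(u)$, the quantity $v(u)-s$ is concave. By (17), it lies below the differentiable function $I(y)/u$ and touches it at the interior point $u_0\in(0,1)$. It therefore lies below the tangent line, in the variable $z$, of $I(y)/u$ at that point:
$$
v(u)-s\le\frac{I(y)}{u_0}+I(y)\,u_0^{\lambda-1}\big(z(u)-z(u_0)\big)=\frac{I(y)}{u_0}\big(1+z(u/u_0)\big).
$$
With $x=w/q_0$, this says $d(w)\ge1-x-R(x)$. By (1), the function $1-x-R(x)$ and its derivative vanish at $1$. Its second derivative is at least $\delta/\max\{1,x\}^2$ between $1$ and $x$. Hence
$$d(w)\ge\frac\delta2\Big(\frac{w-q_0}{\max\{w,q_0\}}\Big)^2 .$$
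So Lemma 7(b) applies with $q=q_0$ whenever $q_0\ge2\ell/m$.

If $q_0<2\ell/m$, the loss is at most $R_v(q^*)$. Using $\ell\le m/4$ and $\ell\le q^*N/8$, this event implies
$$
Y>\frac{q^*m}{2\ell}\ge q^*+\frac{q^*m}{4\ell}\ge q^*+\frac{2m}N .
$$
Chebyshev's inequality gives $\Pr(Y>2m/N)\le1/m$. By (16), the event contributes at most $\mathbb EI(Y)/m$. ∎

### 5.3 Choosing the parameters

Theorem 1 and [BK] give $\mathrm{CC}^*\le\min\{m,K+3\}$. It remains to show $\mathrm{CC}^*\le CT$. Note that $T\ge1$.

**Suppose $\delta\le n^{-1/3}$,** so that $T=n^{2/3}$. If $m<8n^{2/3}$, we are done. Otherwise use Proposition 8(a) with $\ell=\lceil n^{2/3}\rceil$.

**Suppose $\delta>n^{-1/3}$,** so that $T=n^{1/3}/\delta$. By (2), $pn\ge\delta n/e\ge n^{2/3}/e$. If $m\le pn$, then $K=0$ and we are done. If $pn<24$, then $n$ is bounded and we are done. Otherwise use Proposition 8(b) with $\ell=\lfloor pn/8\rfloor$.

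In both applications $3\le\ell\le m/4$, and $\varepsilon\le C_0T/n$ for all $N>n$, with $C_0$ universal. Let $k=\lceil2C_0T\rceil$. If $k\ge m$, then VCG with $k$ extra buyers suffices by [BK]. Otherwise $N=n+k\le2n$, so $k\ge N\varepsilon$ and Proposition 8 applies.

## 6. Theorem 3: the lower bound

We use two standard results.

- For i.i.d. regular values with a positive density on $[0,\infty)$ and finite mean, define the virtual value $\varphi(x)=x-(1-F(x))/f(x)$. The revenue of any Bayesian incentive compatible, interim individually rational mechanism is at most its expected virtual surplus, and $O_N$ equals the expected maximum feasible virtual surplus [Mye].
- A real random variable $X$ with a log-concave density satisfies $\Pr(X\ge\mathbb EX)\ge1/e$ (Grünbaum's inequality; see [LV]).

**Proposition 9.** Let $\lambda<1$ and $m=(1+\gamma)pn$ with $\gamma>0$. Put $\eta=\frac1{10}\min\{1,\gamma,n^{-1/3}/\delta\}$. Then
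$$\mathrm{CC}^*(m,n,\lambda)\ge np\,\eta^2/32 .$$

*Proof.* Suppose a mechanism for $N=n+k$ buyers earns at least $O_n$ for every $\lambda$-regular distribution. We may assume $k\le\eta n$, since otherwise the bound already holds.

**Two distributions.** Let $x_0=(1-2\eta)/\delta$ and $x_1=(1-\eta)/\delta$. For $j\in\{0,1\}$, define $F_j$ on $[0,\infty)$, with density $f_j$, by its hazard rate $h_j$:
$$
\frac1{h_j(x)}=1+\lambda x-3\eta\,\mathbf 1\{x\ge x_j\}.
$$
Both distributions are $\lambda$-regular. Both are stochastically dominated by $z(U)$, whose inverse hazard rate is $1+\lambda x$. So they have finite means, and their revenue curves are at most $r\le1$. By Lemma 4, $O_N-O_n\le k$ for both.

Their virtual values are
$$\varphi_j(x)=\delta x-1+3\eta\,\mathbf 1\{x\ge x_j\}.$$
Both are negative below $x_0$. On $S=[x_0,x_1)$ we have $\varphi_0\ge\eta$ and $\varphi_1\le-\eta$.

Let $u_0$ be the common probability of a value at least $x_0$. Then $z(u_0)=x_0<z(p)$ and $u_0x_0\le r$. Hence
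$$p\le u_0\le p/(1-2\eta).$$
On $S$, both hazard rates lie in $[\delta,2\delta]$. So both survival functions are at least $pe^{-2\eta}\ge p/2$ there, and
$$
\int_S\min\{f_0,f_1\}\ge\eta p/2. \tag{18}
$$

**The distributions are hard to tell apart.** The ratio $\rho=h_0/h_1$ equals 1 outside $S$, and lies in $[1,1+6\eta\delta]$ on $S$. Writing the densities in terms of hazard rates and applying Fubini's theorem gives
$$
\mathrm{KL}(F_1\|F_0)=\int f_1\,(\rho-1-\ln\rho)\le2\eta u_0\cdot18\eta^2\delta^2\le45(\eta\delta)^3\le\frac{0.045}n .
$$
Here we used $u_0\le\frac54p\le\frac54\delta$. Since $N\le2n$, Pinsker's inequality shows that $F_0^{\otimes(N-1)}$ and $F_1^{\otimes(N-1)}$ are at total variation distance less than $0.22$.

**Supply is often slack.** We have
$$Nu_0\le np\,\frac{1+\eta}{1-2\eta}\le np(1+4\eta)\le m .$$
Let $\mathcal E'$ be the event that at most $m-1$ of $N-1$ values are at least $x_0$. Under either distribution, its probability is $\Pr(Y_N>u_0)\ge1/e$. This follows from Grünbaum's inequality if $N>m$, and is trivial if $N=m$. Hence
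$$
\int_{\mathcal E'}\min\big\{f_0^{\otimes(N-1)},f_1^{\otimes(N-1)}\big\}\ge\frac1e-0.22>\frac18. \tag{19}
$$

**The loss.** Let $\mathcal E$ be the event that at most $m$ of the $N$ values are at least $x_0$. At a given value profile $(v_1,\dots,v_N)$, let $\pi_i$ be the probability that buyer $i$ is served. This does not depend on the distribution.

On $\mathcal E$, it is feasible to serve every buyer with positive virtual value. So on $\mathcal E$ the mechanism falls short of the maximum virtual surplus

- by at least $\eta\sum_{i:\,v_i\in S}(1-\pi_i)$ under $F_0$;
- by at least $\eta\sum_{i:\,v_i\in S}\pi_i$ under $F_1$.

Outside $\mathcal E$ the shortfall is nonnegative. Under each distribution, the expected shortfall is at most $O_N-O_n\le k$. Adding the two bounds and using (18) and (19),
$$
2k\ge\eta\int_{\mathcal E}\#\{i:v_i\in S\}\,\min\big\{f_0^{\otimes N},f_1^{\otimes N}\big\}\ge\eta N\cdot\frac{\eta p}2\cdot\frac18 .
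$$
This gives $k\ge np\,\eta^2/32$. ∎

### Completing the proof

We show that $\mathrm{CC}^*=\Omega(\min\{K,T\})$. We may assume $K>0$.

For $\lambda<1$, write $m=(1+\gamma)pn$ with $\gamma>0$. We claim that
$$
K\le e\,np\min\{\gamma,\gamma^2\}. \tag{20}
$$
Indeed, $N_0=n+K$ solves $N_0R(m/N_0)=nr$. The function $xR(m/x)=mz(m/x)$ is increasing and exceeds $nr$ at $x=m/p$, so $N_0<m/p$. The function $x(r-R(m/x))$ is convex, nonnegative, and zero at $m/p$. It is therefore nonincreasing on $[n,m/p]$, and
$$
Kr=N_0\big(r-R(m/N_0)\big)\le n\big(r-R(m/n)\big).
$$
On $[p,1]$ we have $-R'\le1$ and $-R''\le1/p$. Together with $R'(p)=0$ and $1/r\le e$, this proves (20). In particular, $K\le em$ for every $\lambda\in[0,1]$.

Now consider which term attains the minimum in the definition of $\eta$.

1. **The minimum is $\gamma$.** Proposition 9 and (20) give $\mathrm{CC}^*=\Omega(K)$.

2. **The minimum is $n^{-1/3}/\delta$.** Since $p\ge\delta/e$, Proposition 9 gives $\mathrm{CC}^*=\Omega(n^{1/3}/\delta)=\Omega(T)$.

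3. **The minimum is 1, or $\lambda=1$.** Then $\delta\le n^{-1/3}$, and $m\ge2pn$ if $\lambda<1$. Put
$$
\delta'=\max\big\{\delta,\ \min\{m/(2n),\,n^{-1/3}\}\big\},\qquad\lambda'=1-\delta'\le\lambda .
$$
Let $p'$ and $\eta'$ be the parameters corresponding to $\lambda'$. Either $\delta'=\delta$, or $p'\le\delta'\le m/(2n)$. In both cases $m\ge2p'n$ and $\delta'\le n^{-1/3}$, so $\eta'=1/10$. Every $\lambda'$-regular distribution is $\lambda$-regular. Proposition 9 therefore gives
$$
\mathrm{CC}^*(m,n,\lambda)\ge\mathrm{CC}^*(m,n,\lambda')=\Omega(n\delta')=\Omega\big(\min\{m,n^{2/3}\}\big)=\Omega\big(\min\{K,T\}\big).
$$

All implied constants are universal. Together with Section 5, this proves Theorem 3. ∎

## References

- **[BFL]** M. Babaioff, Y. Feng, Z. Luo. Strengthening Bulow-Klemperer-style results for multi-unit auctions. arXiv:2602.11959, 2026.
- **[BK]** J. Bulow, P. Klemperer. Auctions versus negotiations. *American Economic Review* 86, 1996.
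- **[DRY]** P. Dhangwatnotai, T. Roughgarden, Q. Yan. Revenue maximization with a single sample. *Games and Economic Behavior* 91, 2015.
- **[EFFTW]** A. Eden, M. Feldman, O. Friedler, I. Talgam-Cohen, S. M. Weinberg. The competition complexity of auctions: a Bulow-Klemperer result for multi-dimensional bidders. *EC*, 2017.
- **[GHW]** A. Goldberg, J. Hartline, A. Wright. Competitive auctions and digital goods. *SODA*, 2001.
- **[HMR]** Z. Huang, Y. Mansour, T. Roughgarden. Making the most of your samples. *SIAM Journal on Computing* 47, 2018.
- **[JTWZ]** Y. Jin, W. Tang, Y. Wang, M. Zhang. Query-sample tradeoffs for revenue maximization. arXiv:2611.31982, 2026.
- **[LV]** L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures & Algorithms* 30, 2007.
- **[Mye]** R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6, 1981.
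- **[Seg]** I. Segal. Optimal pricing mechanisms with unknown demand. *American Economic Review* 93, 2003.
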